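\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\dt}{{\Delta t}}
\newcommand{\nabh}{\nabla_{\! h}}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Mesh-independent separation from the pure phases for a convex splitting scheme for the Cahn-Hilliard equation with logarithmic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first order convex splitting scheme of Chen, Wang, Wang and Wise for the Cahn-Hilliard equation with Flory-Huggins potential keeps the phase variable inside $(-1,1)$. We estimate its distance from $\pm1$, with no restriction on the mesh size or the time step, no smoothness of the data, and no assumption on the exact solution. In two dimensions, this distance has a positive lower bound, uniform in both discretization parameters and in time, after any positive waiting time. In three dimensions, such a bound holds outside a set of times of arbitrarily small $\frac14$-dimensional content, and outside a space-time set of arbitrarily small $s$-dimensional parabolic content, for each $s>1$. Passing to the limit, we obtain a partial regularity theorem for the three-dimensional equation: the times at which a weak solution touches a pure phase have zero $\frac14$-dimensional Hausdorff measure, and the contact set has parabolic dimension at most one. We do not prove that the exceptional sets are empty. That statement is shown to be equivalent to the open separation problem for the three-dimensional equation.
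\end{abstract}

\section{Introduction}

Let $\Omega=(0,L)^d$, $d=2$ or $3$, with periodic boundary conditions. For constants $\varepsilon,\theta_0>0$, the Flory-Huggins free energy is
\[
E(\phi)=\int_\Omega\Big(F(\phi)-\frac{\theta_0}{2}\phi^2+\frac{\varepsilon^2}{2}|\nabla\phi|^2\Big)d{\bf x},\qquad F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r).
\]
Its conserved gradient flow with unit mobility is the Cahn-Hilliard (CH) equation
\begin{equation}\label{CH}
\partial_t\phi=\Delta\mu,\qquad \mu=\beta(\phi)-\theta_0\phi-\varepsilon^2\Delta\phi,\qquad \beta(r):=F'(r)=\ln\frac{1+r}{1-r}.
\end{equation}
The equation makes sense under the \emph{positivity property} $|\phi|<1$. To treat $\beta$ as a smooth function, in an error estimate or in the analysis of a nonlinear solver, one needs the stronger \emph{strict separation property} $|\phi|\le1-\delta$, with a fixed $\delta>0$.

At the PDE level, weak solutions exist and are unique \cite{AW,DD}. In 2-D they are strictly separated from any positive time on \cite{MZ}; see \cite{GGG,GGM} for later proofs. In 3-D, separation is known for large times \cite{AW}, and at almost every time, because $\mu(t)\in H^2$ for almost every $t$ (see also \cite{GKW}). It holds at all positive times for more singular potentials \cite{MZ}, for the nonlocal equation \cite{Gi,Po}, and for a relaxed model \cite{CGGGR}. For \eqref{CH} itself this is a long-standing open question; see the discussion in \cite{Gi}.

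On the numerical side, Copetti and Elliott \cite{CE} established positivity for the implicit Euler method under a time step constraint. Chen, Wang, Wang and Wise \cite{CWWW} removed the constraint by convex splitting. Their argument gives a distance of order $\exp(-C/\dt)$ from $\pm1$, and they point out that a uniform bound is missing for the CH flow. Such bounds have since been obtained under additional conditions. Li and Tang \cite{LT} treat a semi-implicit time discretization in 2-D with a restricted time step. For the scheme of \cite{CWWW}, Diegel, Wang and Wise \cite{DWW} derive separation in 2-D from an error estimate and an inverse inequality. This requires a smooth, separated exact solution, a finite time interval, and small parameters with $C_Lh\le\dt\le C_Uh$. A related route is taken for a coupled system in \cite{CJLWW}.

In this article we work directly with the scheme of \cite{CWWW}. In 2-D we prove strict separation for all $h$ and $\dt$, uniformly in time and in the data. In 3-D we prove it outside small exceptional sets, with estimates that survive the limit $h,\dt\to0$. For the PDE, this improves ``almost every time'' to ``every time outside a set of zero $\frac14$-dimensional measure.'' We know of no earlier bound on the dimension of the contact set for \eqref{CH}.

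Two estimates drive the analysis. The first bounds $1-|\phi|$ from below, point by point, in terms of a local average of $|\mu|$. It shows that contact can occur only where these averages grow at least logarithmically as the averaging scale shrinks. The second uses convexity to compare $\mu$ at a given time level with its values at the following levels. It is in the spirit of the theory of convex gradient flows \cite{Br}, and it substitutes for a bound on $\partial_t\mu$, which is unavailable. The form of the 3-D results is modeled on the theorems of Scheffer \cite{Sch} and Caffarelli, Kohn and Nirenberg \cite{CKN} for the Navier-Stokes equations. Counting bad cubes one frequency band at a time is an idea used by Katz and Pavlovi\'c \cite{KP}.

Section~\ref{sec:scheme} recalls the scheme and states the results. The basic estimates and the 2-D case occupy Section~\ref{sec:2D}, and the 3-D case is treated in Section~\ref{sec:3D}. We pass to the limit in Section~\ref{sec:limit}, and close with some remarks in Section~\ref{sec:conclusion}.

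\section{The numerical scheme}\label{sec:scheme}

\subsection{Discretization of space}

Let $h=L/N$. We use periodic, cell-centered grid functions, the inner product $\ip{f}{g}=h^d\sum fg$, the associated norms $\nrm{\cdot}_p$, and the mean $\overline f=|\Omega|^{-1}\ip f1$. The difference gradient $\nabh$ and the $(2d+1)$-point Laplacian $\Delta_h$ satisfy $\ip{\nabh f}{\nabh g}=-\ip{f}{\Delta_hg}$. We set $\nrm f_{H^1_h}^2=\nrm f_2^2+\nrm{\nabh f}_2^2$ and, if $\overline f=0$, $\nrm f_{-1,h}^2=\ip{f}{(-\Delta_h)^{-1}f}$.

Every grid function has an expansion $f=\sum_\xi\hat f_\xi e^{2\pi i\xi\cdot x/L}$ over $\xi\in\mathbb Z^d\cap(-N/2,N/2]^d$, with $\nrm f_2^2=L^d\sum|\hat f_\xi|^2$. The real part of this sum, evaluated at arbitrary $x\in\Omega$, is the interpolant $\mathcal If$. The eigenvalues $\lambda_\xi=4h^{-2}\sum_i\sin^2(\pi\xi_i/N)$ of $-\Delta_h$ obey
\begin{equation}\label{eig}
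16L^{-2}|\xi|^2\le\lambda_\xi\le\min\{4\pi^2L^{-2}|\xi|^2,\ 4dh^{-2}\}.
\end{equation}
In particular, the discrete Poincar\'e inequality holds uniformly in $h$, and the discrete Sobolev norms of $f$ control the continuous ones of $\mathcal If$.

\subsection{The scheme and the main theoretical results}

With $t_n=n\dt$, the scheme reads, for $n\ge1$,
\begin{equation}\label{scheme}
\phi^n-\phi^{n-1}=\dt\,\Delta_h\mu^n,\qquad \mu^n=\beta(\phi^n)-\theta_0\phi^{n-1}-\varepsilon^2\Delta_h\phi^n.
\end{equation}
Theorem 2.2 of \cite{CWWW} states that, for any $h,\dt>0$ and any $\phi^{n-1}$ with $|\overline{\phi^{n-1}}|<1$, there is a unique solution with $\nrm{\phi^n}_\infty<1$, and that it has the same mean as $\phi^{n-1}$. Our only assumption on the data is
\begin{equation}\label{data}
\nrm{\phi^0}_\infty\le1,\qquad |\overline{\phi^0}|\le m_0<1.
\end{equation}
If the first condition fails, the results apply from $\phi^1$ on. The constants $C,c,C_1,\dots$ depend only on $L,\varepsilon,\theta_0,m_0$ and, once it has been fixed, on the waiting time $t_*$. They never depend on $h$, $\dt$, $n$ or $\phi^0$.

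\begin{thm}\label{thm:2D}
Let $d=2$ and assume \eqref{data}. For all $h,\dt>0$ and $n\ge1$,
\[
1-\nrm{\phi^n}_\infty\ge\exp\big(-C(1+t_n^{-3/2})\big).
\]
If, in addition, $\nrm{\phi^0}_\infty<1$ and $\mu^0:=\beta(\phi^0)-\theta_0\phi^0-\varepsilon^2\Delta_h\phi^0$ satisfies $\nrm{\nabh\mu^0}_2\le K$, then $1-\nrm{\phi^n}_\infty\ge\exp(-C(1+K^2))$ for all $n\ge0$.
\end{thm}

For the 3-D statement, fix $t_*>0$ and define the exceptional set
\[
X_\delta=\{(x,t_n):\ x\text{ a grid point},\ t_n\ge t_*,\ |\phi^n(x)|>1-\delta\}.
\]
Let $T_\delta$ be its projection onto the time axis. A \emph{cylinder of radius $r$} is a set $\{(y,t'):|y-x|_\infty\le r,\ |t'-t|\le r^4\}$.

\begin{thm}\label{thm:3D}
Let $d=3$, $t_*>0$, and assume \eqref{data}. There is $\delta_0\in(0,\frac12)$, depending only on $L,\varepsilon,\theta_0,m_0,t_*$, such that the following hold for all $h,\dt>0$ and $0<\delta\le\delta_0$.
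\begin{enumerate}
\item[(i)] Whenever $t_n\ge t_*$, we have $1-\nrm{\phi^n}_\infty\ge\exp\big(-C(1+\min\{h^{-1/2},\dt^{-1/8}\})\big)$.
\item[(ii)] The set $T_\delta$ can be covered by intervals of lengths $\ell_i\ge\dt$ with
\[
\sum_i\ell_i^{1/4}\le C|\ln\delta|^{-1/4}.
\]
\item[(iii)] For $1<s\le4$, the set $X_\delta$ can be covered by cylinders of radii $r_i\ge\max\{h,\dt^{1/4}\}$ with
\[
\sum_ir_i^s\le C_s|\ln\delta|^{-2(s-1)},
\]
where $C_s$ depends also on $s$.
\end{enumerate}
\end{thm}

The coverings account for the entire half-line $[t_*,\infty)$. The lower bounds on $\ell_i$ and $r_i$ ensure that they cover whole time steps and cells, not just isolated nodes.

Let $\Phi_0\in H^1_{\rm per}(\Omega)$, with $|\Phi_0|\le1$ and mean in $(-1,1)$. A \emph{weak solution} is a function
\[
\Phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;H^{-1})\quad\text{for all }T>0,
\]
with $\Phi(0)=\Phi_0$ and $|\Phi|<1$ a.e., which satisfies \eqref{CH} in distributions with $\mu\in L^2(0,T;H^1)$. It is unique, by the usual $H^{-1}$ estimate for the difference of two solutions. It is also continuous for $t>0$ (see Section~\ref{sec:limit}), so the contact set
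\[
\Sigma=\{(x,t):\ t>0,\ |\Phi(x,t)|=1\}
\]
is well defined. Parabolic Hausdorff dimension refers to coverings by the cylinders above; all of space-time has dimension seven.

\begin{thm}\label{thm:PDE}
Let $d=3$.
\begin{enumerate}
\item[(i)] For every weak solution, the set $\{t>0:\nrm{\Phi(t)}_{L^\infty}=1\}$ has zero $\frac14$-dimensional Hausdorff measure, and $\Sigma$ has parabolic Hausdorff dimension at most $1$.
\item[(ii)] For given $L,\varepsilon,\theta_0$, the following are equivalent:
\begin{enumerate}
\item[(a)] for every $m_0<1$ and $t_*>0$ there is $\delta>0$ such that $X_\delta=\emptyset$ for all $h$, all $\dt$ and all data satisfying \eqref{data};
\item[(b)] $\Sigma=\emptyset$ for every weak solution.
\end{enumerate}
\end{enumerate}
\end{thm}

\section{Basic estimates and the separation property in two dimensions}\label{sec:2D}

\subsection{Dissipation estimates}

We write
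\[
D^n=\nrm{\nabh\mu^n}_2^2,\qquad \Lambda=\frac{\theta_0^2}{\varepsilon^2},\qquad E_h(\phi)=\ip{F(\phi)}1-\frac{\theta_0}2\nrm\phi_2^2+\frac{\varepsilon^2}2\nrm{\nabh\phi}_2^2.
\]
Note that $\nrm{\phi^n-\phi^{n-1}}_{-1,h}^2=\dt^2D^n$, and that $0\le F\le2\ln2$ on $[-1,1]$. Let $\nrm\chi_\infty\le1$ and $\psi=\chi-\phi^n$. Using $F(\chi)-F(\phi^n)\ge\beta(\phi^n)\psi$ and expanding the quadratic terms, we get
\begin{equation}\label{convex}
E_h(\chi)-E_h(\phi^n)\ge\ip{\mu^n}\psi-\theta_0\ip{\phi^n-\phi^{n-1}+\tfrac12\psi}\psi+\frac{\varepsilon^2}2\nrm{\nabh\psi}_2^2.
\end{equation}
The next lemma collects discrete versions of well-known PDE estimates; compare \cite{MZ}.

\begin{lm}\label{lm:basic}
For $d=2,3$ and $n\ge1$,
\begin{gather}
E_h(\phi^n)+\dt D^n\le E_h(\phi^{n-1}),\label{e1}\\
D^{n+1}+\varepsilon^2\dt\nrm{\nabh\Delta_h\mu^{n+1}}_2^2\le(1+\Lambda\dt)D^n,\label{e2}\\
\dt\sum_{k\ge n}D^k\le C(1+t_n^{-1/2}),\qquad D^n\le C(1+t_n^{-3/2}),\label{e3}\\
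|\overline{\mu^n}|+\nrm{\nabh\phi^n}_2^2+\nrm{\Delta_h\phi^n}_2\le C(1+\sqrt{D^n}).\label{e4}
\end{gather}
\end{lm}

\begin{proof}
The choice $\chi=\phi^{n-1}$ in \eqref{convex} gives \eqref{e1}.

Next, put $v=\Delta_h\mu^{n+1}=(\phi^{n+1}-\phi^n)/\dt$, and test the expression for $\mu^{n+1}-\mu^n$ with $v$. Since $\beta$ is increasing,
\begin{align*}
\tfrac12(D^n-D^{n+1})\ge\ip{\mu^{n+1}-\mu^n}v
&\ge\varepsilon^2\dt\nrm{\nabh v}_2^2-\theta_0\nrm{\phi^n-\phi^{n-1}}_{-1,h}\nrm{\nabh v}_2\\
&\ge\tfrac12\varepsilon^2\dt\nrm{\nabh v}_2^2-\tfrac12\Lambda\dt D^n,
\end{align*}
which is \eqref{e2}.

Monotonicity also gives $\ip{\beta(\phi^k)}{\Delta_h\phi^k}\le0$. Testing the first equation of \eqref{scheme} with $\phi^k$, we therefore find
\[
\nrm{\phi^k}_2^2-\nrm{\phi^{k-1}}_2^2+\varepsilon^2\dt\nrm{\Delta_h\phi^k}_2^2\le\Lambda|\Omega|\dt.
\]
Summing, we see that some $k\in\{1,\dots,n\}$ has $\nrm{\Delta_h\phi^k}_2\le C(1+t_n^{-1/2})$. Since $\nrm{\nabh\phi^k}_2^2\le\nrm{\phi^k}_2\nrm{\Delta_h\phi^k}_2$ and $E_h\ge-\theta_0|\Omega|/2$, inequality \eqref{e1} yields $\dt\sum_{i>n}D^i\le C(1+t_n^{-1/2})$. For the first step,
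\[
\dt D^1=\ip{\mu^1}{\phi^0-\phi^1}\le\ip{F(\phi^0)-F(\phi^1)}1+C+C\nrm{\Delta_h\phi^1}_2\le C(1+t_1^{-1/2}).
\]
As $t_{n-1}\ge t_n/2$ for $n\ge2$, the first bound in \eqref{e3} follows. Now let $q=\lceil n/2\rceil$. By \eqref{e2}, $D^n\le D^k+\Lambda\dt\sum_{i\ge q}D^i$ for $q\le k\le n$. Averaging over these $k$ gives $D^n\le(2/t_n+\Lambda)\dt\sum_{i\ge q}D^i$, and hence the second bound.

Finally, let $m=\overline{\phi^0}$. Testing the expression for $\mu^n$ with $\phi^n-m$ and using the Poincar\'e inequality, we obtain
\[
\varepsilon^2\nrm{\nabh\phi^n}_2^2+\ip{\beta(\phi^n)}{\phi^n-m}\le C(1+\sqrt{D^n}).
\]
Distinguishing the cases $|r|\ge\frac12(1+m_0)$ and $|r|<\frac12(1+m_0)$, one sees that $\beta(r)(r-m)\ge\frac12(1-m_0)|\beta(r)|-C$. This bounds $\nrm{\nabh\phi^n}_2^2$ and $\nrm{\beta(\phi^n)}_1$, and thus $|\overline{\mu^n}|$. Testing with $-\Delta_h\phi^n$ instead gives $\varepsilon^2\nrm{\Delta_h\phi^n}_2\le\nrm{\mu^n+\theta_0\phi^{n-1}}_2$, which completes \eqref{e4}.
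\end{proof}

\subsection{A point-wise lower bound}

For $0<\kappa\le1$, let $R_\kappa=(I-\kappa\varepsilon^2\Delta_h)^{-1}$. This operator commutes with grid translations, fixes constants, and preserves order by the discrete maximum principle. It is therefore a convex combination of grid translations.

\begin{lm}\label{lm:point}
For $0<\kappa\le1$ and $n\ge1$, we have at every grid point
\begin{equation}\label{point}
1-|\phi^n|\ge\kappa\Big(1+\ln\frac1\kappa-\theta_0-R_\kappa|\mu^n|\Big).
\end{equation}
\end{lm}

\begin{proof}
Let $u=\min\{1,1+\phi^n\}$. We claim that
\[
-\varepsilon^2\Delta_hu\ge-\ln u-\theta_0-|\mu^n|.
\]
At a point where $\phi^n\ge0$, the function $u$ takes its maximal value $1$, so the left side is nonnegative. At a point where $\phi^n<0$, we have $u=1+\phi^n$, while $u\le1+\phi^n$ at the neighbors. There,
\[
-\varepsilon^2\Delta_hu\ge-\varepsilon^2\Delta_h\phi^n=\mu^n+\theta_0\phi^{n-1}-\beta(\phi^n),\qquad \beta(\phi^n)\le\ln u.
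\]
This proves the claim. Since $u-\kappa\ln u\ge\kappa(1+\ln\frac1\kappa)$ for all $u>0$, it follows that
\[
(I-\kappa\varepsilon^2\Delta_h)u\ge\kappa\Big(1+\ln\frac1\kappa-\theta_0-|\mu^n|\Big).
\]
Applying $R_\kappa$ gives the bound for $1+\phi^n\ge u$. The bound for $1-\phi^n$ follows because $\beta$ is odd.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2D}}

\begin{proof}
Write $Y=1+\ln\frac1\kappa$. In 2-D, the Cauchy inequality and \eqref{eig} give the familiar logarithmic estimate
\[
\nrm{R_\kappa g}_\infty\le C\nrm g_{H^1_h}\Big(\sum_\xi\frac1{(1+\lambda_\xi)(1+\kappa\varepsilon^2\lambda_\xi)^2}\Big)^{1/2}\le C\sqrt Y\nrm g_{H_h^1}.
\]
We take $g=|\mu^n|$, for which $\nrm g_{H^1_h}\le\nrm{\mu^n}_{H^1_h}\le C\sqrt{1+D^n}$ by \eqref{e4}. Then \eqref{point} becomes
\[
1-\nrm{\phi^n}_\infty\ge e^{1-Y}\Big(Y-\theta_0-C_1\sqrt{Y(1+D^n)}\Big).
\]
For $Y=\max\{2\theta_0+2,\,4C_1^2(1+D^n)\}$ the last factor is at least $1$. Hence
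\begin{equation}\label{2Dfinal}
1-\nrm{\phi^n}_\infty\ge\exp(-C(1+D^n)),
\end{equation}
and the first assertion follows from \eqref{e3}.

For the second assertion, set $\phi^{-1}=\phi^0$. The proofs of \eqref{e4} and \eqref{2Dfinal} then apply to $n=0$, and the proof of \eqref{e2} gives $D^1\le D^0\le K^2$. In particular $E_h(\phi^0)\le C(1+K)$. By \eqref{e1} and \eqref{e2},
\[
D^n\le K^2+\Lambda\dt\sum_{k\ge1}D^k\le C(1+K^2),
\]
and \eqref{2Dfinal} finishes the proof.
\end{proof}

\begin{rem}
The multigrid solver of \cite{CWWW} modifies the logarithm below a threshold $\delta$. For 2-D data as in the second part of Theorem~\ref{thm:2D}, one threshold leaves the numerical solution unchanged for all meshes, time steps and final times.
\end{rem}

\section{The separation property in three dimensions}\label{sec:3D}

Throughout this section $d=3$. Let $n_0$ be the first index with $t_{n_0}\ge t_*$. By Lemma~\ref{lm:basic},
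\begin{equation}\label{unif}
D^n+|\overline{\mu^n}|+\nrm{\Delta_h\phi^n}_2\le C,\qquad n\ge n_0.
\end{equation}

If $\dt\ge t_*$, then $\nrm{\Delta_h\mu^n}_2=\nrm{\phi^n-\phi^{n-1}}_2/\dt\le C$, and so $\nrm{\mu^n}_\infty\le C$ by the Sobolev embedding applied to $\mathcal I\mu^n$. The choice $\ln\frac1\kappa=\theta_0+\nrm{\mu^n}_\infty$ in \eqref{point} shows that
\begin{equation}\label{sup}
1-\nrm{\phi^n}_\infty\ge\exp(-\theta_0-\nrm{\mu^n}_\infty).
\end{equation}
In this case (i) holds and $X_\delta$ is empty for small $\delta_0$. We therefore assume $\dt<t_*$, so that $n_0\ge2$ and $t_{n_0-1}\ge t_*/2$.

\subsection{Regularity of the chemical potential in time}

For $n\ge n_0$, we introduce the weights
\[
w^n=\big[(1+\Lambda\dt)D^{n-1}-D^n\big]+\dt D^n.
\]
The bracket is nonnegative by \eqref{e2}. Using also \eqref{e3}, we have
\begin{equation}\label{w}
w^n\ge\varepsilon^2\dt\nrm{\nabh\Delta_h\mu^n}_2^2+\dt D^n,\qquad w^n\ge D^{n-1}-D^n,\qquad\sum_{n\ge n_0}w^n\le C.
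\end{equation}
A \emph{block} of $p$ steps is a set $B=\{n,\dots,n+p-1\}$ with $n\ge n_0$. We associate with it the interval $[t_n,t_{n+p}]$, of length $\ell(B)=p\dt$, and write $w(B)=\sum_{k\in B}w^k$.

\begin{lm}\label{lm:time}
For any block $B=\{n,\dots,n+p-1\}$,
\[
\frac1p\sum_{k\in B}\nrm{\nabh(\mu^k-\mu^n)}_2^2\le(1+\Lambda)\,w(B).
\]
\end{lm}

\begin{proof}
Let $B'=B\setminus\{n\}$. We use \eqref{convex} with $\chi=\phi^{n+p-1}$, so that $\psi=\dt\sum_{k\in B'}\Delta_h\mu^k$. By \eqref{e1}, the left side of \eqref{convex} is at most $-\dt\sum_{k\in B'}D^k$. On the right side,
\[
\ip{\mu^n}\psi=-\dt\sum_{k\in B'}\ip{\nabh\mu^n}{\nabh\mu^k}.
\]
The mean zero function $z=\phi^n-\phi^{n-1}+\frac12\psi$ satisfies
\[
\nrm z_{-1,h}^2\le\Big(\dt\sum_{k\in B}\sqrt{D^k}\Big)^2\le p\dt\,w(B),\qquad \theta_0\ip z\psi\le\frac\Lambda2\nrm z_{-1,h}^2+\frac{\varepsilon^2}2\nrm{\nabh\psi}_2^2.
\]
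Substituting and dividing by $\dt$, we arrive at
\[
\sum_{k\in B}\Big(D^k-\ip{\nabh\mu^n}{\nabh\mu^k}\Big)\le\frac\Lambda2\,p\,w(B),
\]
where the term $k=n$ is zero. It remains to sum the identity
\[
\nrm{\nabh(\mu^k-\mu^n)}_2^2=(D^n-D^k)+2\Big(D^k-\ip{\nabh\mu^n}{\nabh\mu^k}\Big)
\]
over $k\in B$, noting that $D^n-D^k\le w(B)$ by \eqref{w}.
\end{proof}

\subsection{Frequency decomposition and proof of Theorem \ref{thm:3D}(i)}

Let $\Pi_0$ be the orthogonal projection onto the modes with $0<\lambda_\xi\le1$. For $j\ge1$, let $\Pi_j$ project onto those with $4^{j-1}<\lambda_\xi\le4^j$. By \eqref{eig}, the range of $\Pi_j$ contains at most $C8^j$ modes, all with $c4^j\le\lambda_\xi\le4^j$. Consequently,
\begin{equation}\label{bern}
\nrm{\Pi_jg}_\infty^2\le C8^j\nrm{\Pi_jg}_2^2\le C2^j\nrm{\nabh\Pi_jg}_2^2,\qquad\text{and}\quad\Pi_j=0\ \text{ unless }\ h\le C2^{-j}.
\end{equation}
Define $\rho_j^n=\dt\nrm{\nabh\Delta_h\Pi_j\mu^n}_2^2$ and $\rho_j(B)=\sum_{k\in B}\rho_j^k$. Then
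\begin{equation}\label{rho}
\sum_j\rho_j^n\le\varepsilon^{-2}w^n,\qquad\nrm{\nabh\Pi_j\mu^n}_2^2\le C16^{-j}\dt^{-1}\rho_j^n.
\end{equation}
Let $B$ be a block of $p$ steps starting at $n$. We write $\mu^n=(\mu^n-\mu^k)+\mu^k$ and average over $k\in B$. Lemma~\ref{lm:time} and \eqref{rho} give
\begin{equation}\label{key}
\nrm{\nabh\Pi_j\mu^n}_2^2\le C\,{\bf1}_{\{p>1\}}\,w(B)+C16^{-j}\ell(B)^{-1}\rho_j(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3D}(i)]
By \eqref{unif}, \eqref{w}, \eqref{bern} and \eqref{rho},
\begin{equation}\label{crude}
\nrm{\Pi_j\mu^n}_\infty\le C\min\{2^{j/2},\,2^{-3j/2}\dt^{-1/2}\},\qquad n\ge n_0.
\end{equation}
We sum over those $j$ with $2^j\le C/h$ and obtain $\nrm{\mu^n}_\infty\le C(1+\min\{h^{-1/2},\dt^{-1/8}\})$. Now apply \eqref{sup}.
\end{proof}

The other two parts rest on the following criterion.

\begin{lm}\label{lm:crit}
There is a constant $J_0\ge1$ with the following property. Let $J\ge J_0$ be an integer, $\kappa=4^{-J}$ and $n\ge n_0$. At any grid point $x$,
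\[
\sum_{j=0}^{2J}\big(R_\kappa|\Pi_j\mu^n|\big)(x)\le J\quad\Longrightarrow\quad1-|\phi^n(x)|\ge4^{-J}.
\]
\end{lm}

\begin{proof}
The remainder $g=\sum_{j>2J}\Pi_j\mu^n$ satisfies $\nrm g_2\le4^{-J}\sqrt{D^n}\le C\kappa$. Hence
\[
\nrm{R_\kappa|g|}_\infty\le C\nrm g_2\Big(\sum_\xi(1+\kappa\varepsilon^2\lambda_\xi)^{-2}\Big)^{1/2}\le C\kappa\cdot\kappa^{-3/4}\le C.
\]
Together with $|\overline{\mu^n}|\le C$, the hypothesis gives $(R_\kappa|\mu^n|)(x)\le J+C$. The last factor in \eqref{point} is then at least $1+(\ln4-1)J-C$, which exceeds $1$ for large $J$.
\end{proof}

A block is called \emph{dyadic} if it has the form $\{n_0+ap,\dots,n_0+(a+1)p-1\}$, where $a\ge0$ is an integer and $p\in\{1,2,4,\dots\}$. For $j\ge0$, let $p_j$ be the smallest such $p$ with $p\dt\ge16^{-j}$. Put $\sigma_j=p_j\dt$, and let $\mathcal D_j$ be the family of dyadic blocks of $p_j$ steps. The partitions $\mathcal D_j$ are nested, and
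\begin{equation}\label{sigma}
\sigma_j\ge16^{-j}\ \text{ always},\qquad\sigma_j<2\cdot16^{-j}\ \text{ if }p_j>1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:3D}(ii)}

\begin{proof}
Let $A\ge1$ and the integers $l\ge0$, $J\ge J_0$ be parameters, to be chosen at the end. We remove two sets of indices, and verify the criterion at all remaining ones.

\emph{The first set.} Let $S_1$ consist of those $n\ge n_0$ at which some block $B$ with $w(B)>A\ell(B)^{1/4}$ starts. Select such a block at the smallest element of $S_1$, then at the smallest element not yet covered, and so on. The selected blocks are disjoint and cover $S_1$. By \eqref{w}, they satisfy $\sum\ell(B)^{1/4}\le C/A$.

\emph{The second set.} For $I\in\mathcal D_{j+l}$, let $I^+$ be the union of $I$ and the next block of $\mathcal D_{j+l}$. Define
\[
c_j(n)=\sigma_{j+l}^{-1/4}\rho_j(I^+)\quad(n\in I),\qquad\Gamma_j=\sum_{i=0}^jc_i,\qquad\Gamma_{-1}=0,
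\]
and let $S_2=\{n\ge n_0:\Gamma_{2J}(n)>A\}$. Both $\Gamma_{j-1}$ and $\Gamma_j$ are constant on each block of $\mathcal D_{j+l}$. For $0\le y\le A$, let $\mathcal F_y$ be the set of pairs $(j,I)$ with $0\le j\le2J$, $I\in\mathcal D_{j+l}$, and $\Gamma_{j-1}\le y<\Gamma_j$ on $I$. For each $y$, the blocks appearing in $\mathcal F_y$ cover $S_2$. A given pair belongs to $\mathcal F_y$ for a set of $y$ of measure at most $c_j|_I$. Therefore, by \eqref{w} and \eqref{rho},
\[
\int_0^A\sum_{(j,I)\in\mathcal F_y}\ell(I)^{1/4}\,dy\le\sum_j\sum_{I\in\mathcal D_{j+l}}\rho_j(I^+)\le2\varepsilon^{-2}\sum_{n\ge n_0}w^n\le C.
\]
Some $y$ thus provides a covering of $S_2$ with $\sum\ell(I)^{1/4}\le C/A$.

\emph{The remaining indices.} Let $n\ge n_0$ with $n\notin S_1\cup S_2$. We apply \eqref{key} to the block of $p_{j+l}$ steps starting at $n$. This block is contained in $I^+$, where $n\in I\in\mathcal D_{j+l}$. With \eqref{bern} and \eqref{sigma}, we get
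\[
\nrm{\Pi_j\mu^n}_\infty^2\le C2^jA\,\sigma_{j+l}^{1/4}{\bf1}_{\{p_{j+l}>1\}}+C8^{-j}\sigma_{j+l}^{-3/4}c_j(n)\le CA2^{-l}+C8^lc_j(n).
\]
Since $\sum_{j\le2J}c_j(n)\le A$, the Cauchy inequality yields, for some constant $C_2\ge1$,
\[
\sum_{j=0}^{2J}\nrm{\Pi_j\mu^n}_\infty\le C_2\Big(J\sqrt{A2^{-l}}+\sqrt{J8^lA}\Big).
\]
Choose $l$ with $4C_2^2A\le2^l<8C_2^2A$. The first term is then at most $J/2$. So is the second, provided $J\ge C_3A^4$ for a suitable constant $C_3$.

Given $\delta\le\delta_0$, take $J=\lfloor|\ln\delta|/\ln4\rfloor$ and $A=(J/C_3)^{1/4}$. For small $\delta_0$ we have $J\ge J_0$ and $A\ge1$. Lemma~\ref{lm:crit} shows that $1-\nrm{\phi^n}_\infty\ge4^{-J}\ge\delta$ for $n\notin S_1\cup S_2$. Hence the two families of blocks cover $T_\delta$, and $\sum\ell_i^{1/4}\le C/A\le C|\ln\delta|^{-1/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3D}(iii)}

We first localize \eqref{bern}. Let $\mathcal Q_j$ be the partition of $\Omega$ into half-open cubes of side $L2^{-j}$, and define the norm
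\[
[g]_j=\Big(\sum_{Q\in\mathcal Q_j}\max_Q|g|^2\Big)^{1/2}.
\]
The maxima are taken over grid points, and an empty maximum is zero.

\begin{lm}\label{lm:local}
For any grid function $g$,
\begin{equation}\label{local}
[R_\kappa g]_j^2\le8[g]_j^2,\qquad[\Pi_jg]_j^2\le C2^j\nrm{\nabh\Pi_jg}_2^2.
\end{equation}
Moreover, for $n,n'\ge n_0$,
\begin{equation}\label{holder}
\nrm{\phi^n-\phi^{n'}}_\infty\le C|t_n-t_{n'}|^{1/6}.
\end{equation}
\end{lm}

\begin{proof}
A translate of a cube of $\mathcal Q_j$ meets at most eight cubes of $\mathcal Q_j$, and conversely. So a translation increases $[g]_j^2$ by a factor of at most $8$. The same is true of $R_\kappa$, which is a convex combination of translations.

Next, let $G=\mathcal I\Pi_jg$ and $r=L2^{-j}$. The scaled Sobolev inequality gives
\[
\sup_Q|G|^2\le Cr^{-3}\int_Q\big(|G|^2+r^2|\nabla G|^2+r^4|\nabla^2G|^2\big)\,d{\bf x}.
\]
All frequencies of $G$ are bounded by $C/r$. Summing over $Q$ thus gives $[\Pi_jg]_j^2\le C8^j\nrm{\Pi_jg}_2^2$, and \eqref{local} follows from \eqref{bern}.

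Finally, $g=\phi^n-\phi^{n'}$ has mean zero. By \eqref{unif}, $\nrm g_{-1,h}\le C|t_n-t_{n'}|$ and $\nrm{\Delta_hg}_2\le C$. Then \eqref{bern} gives $\nrm{\Pi_jg}_\infty\le C\min\{2^{5j/2}|t_n-t_{n'}|,\,2^{-j/2}\}$, and summation over $j$ proves \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3D}(iii)]
Let $J=\lfloor|\ln(2\delta)|/\ln4\rfloor$ and $\kappa=4^{-J}$, so that $\kappa\ge2\delta$. We may assume $J$ large by decreasing $\delta_0$. Call $n$ a \emph{sample index} if it is the first element of a block of $\mathcal D_{4J}$. If $n$ lies in the block of $\mathcal D_{4J}$ starting at $n'$, then \eqref{sigma} and \eqref{holder} give
\begin{equation}\label{sample}
\nrm{\phi^n-\phi^{n'}}_\infty\le C16^{-4J/6}\le\tfrac124^{-J}.
\end{equation}
It therefore suffices to verify the criterion at sample indices.

\emph{A maximal estimate.} For $j\le2J$ and $I\in\mathcal D_j$, define
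\[
U_{j,I}(x)=\max\{|\Pi_j\mu^n(x)|:\ n\in I\text{ a sample index}\}.
\]
We bound this function by dyadic chaining, as in the Rademacher-Menshov inequality. Write $a(I')$ for the first element of a block $I'$. If $I'$ is dyadic with at least two steps and $I''$ is its second half, set $d_{I'}=\mu^{a(I'')}-\mu^{a(I')}$. We compare both terms with $\mu^k$, average over $k\in I''$, and apply Lemma~\ref{lm:time} to $I'$ and $I''$. This gives
\[
\nrm{\nabh d_{I'}}_2^2\le Cw(I').
\]
Let $\mathcal G_i$ be the family of blocks obtained by halving $I$ exactly $i$ times. Let $M=\log_2(p_j/p_{4J})$; by \eqref{sigma}, $M\le16J+1$. For a sample index $n\in I$, the function $\mu^n$ equals $\mu^{a(I)}$ plus at most one increment $d_{I'}$ from each $\mathcal G_i$, $0\le i<M$. Hence
\[
U_{j,I}\le|\Pi_j\mu^{a(I)}|+\sum_{i<M}\Big(\sum_{I'\in\mathcal G_i}|\Pi_jd_{I'}|^2\Big)^{1/2}.
\]
By \eqref{local}, each of the $M$ square functions has squared norm $[\,\cdot\,]_j^2$ at most $C2^j\sum_{I'\in\mathcal G_i}w(I')=C2^jw(I)$. The first term is estimated by \eqref{local}, \eqref{key} and \eqref{rho}. If $p_j=1$, then $M=0$; if $p_j>1$, then $2^j\le2\cdot8^{-j}\sigma_j^{-1}$. In both cases we obtain
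\begin{equation}\label{max}
[R_\kappa U_{j,I}]_j^2\le8[U_{j,I}]_j^2\le CJ^2\,8^{-j}\sigma_j^{-1}w(I).
\end{equation}

\emph{The covering.} By \eqref{crude}, $\sum_{j<i}\nrm{\Pi_j\mu^n}_\infty\le C_42^{i/2}$ for all $i\ge0$. Let $j_0$ be the largest integer with $C_42^{j_0/2}\le J/2$. Then $j_0\ge0$ and $2^{j_0}\ge cJ^2$. For $j_0\le j\le2J$, introduce the thresholds
\[
\vartheta_j=\tfrac12J(1-\gamma)\gamma^{j-j_0},\qquad\gamma=2^{-(s-1)/4},
\]
whose sum is at most $J/2$. Call a pair $(Q,I)\in\mathcal Q_j\times\mathcal D_j$ \emph{bad} if $\max_QR_\kappa U_{j,I}>\vartheta_j$. By \eqref{max} and \eqref{w}, the number of bad pairs at level $j$ is at most $CJ^28^{-j}\sigma_j^{-1}\vartheta_j^{-2}$.

For each bad pair, the product of $Q$ and the time interval of $I$ lies in a cylinder of radius $C_5\sigma_j^{1/4}$, because $2^{-j}\le\sigma_j^{1/4}$. Bad pairs occur only if $\Pi_j\ne0$. By \eqref{bern}, we can therefore choose $C_5$ so that this radius is at least $\max\{h,\dt^{1/4}\}$. Since $s\le4$, we have $\sigma_j^{s/4-1}\le2^{(4-s)j}$, and consequently
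\[
\sum_ir_i^s\le CJ^2\sum_{j=j_0}^{2J}\frac{2^{-(s-1)j}}{\vartheta_j^2}\le C_s2^{-(s-1)j_0}\le C_sJ^{-2(s-1)}.
\]

Suppose that $(x,t_n)$, with $n\ge n_0$, lies in none of these cylinders. Let $n'$ be the sample index associated with $n$ in \eqref{sample}. For each $j\le2J$, the indices $n$ and $n'$ belong to the same block of $\mathcal D_j$. Hence
\[
\sum_{j=0}^{2J}\big(R_\kappa|\Pi_j\mu^{n'}|\big)(x)\le\frac J2+\sum_{j=j_0}^{2J}\vartheta_j\le J.
\]
Lemma~\ref{lm:crit} and \eqref{sample} give $1-|\phi^n(x)|\ge\frac124^{-J}\ge\delta$. The cylinders therefore cover $X_\delta$, which completes the proof of Theorem~\ref{thm:3D}.
\end{proof}

\section{Passage to the limit and proof of Theorem \ref{thm:PDE}}\label{sec:limit}

\begin{lm}\label{lm:limit}
Let $\phi_i^n$ be solutions of \eqref{scheme} with $h_i,\dt_i\to0$. Suppose that their data satisfy \eqref{data} and that $\sup_i\nrm{\nabh\phi_i^0}_2<\infty$. Let $\Phi_i$ be piecewise linear in time, with $\Phi_i(t_n)=\mathcal I\phi_i^n$. Then a subsequence converges to a weak solution $\Phi$ of \eqref{CH}, in $C([0,T];L^2)$ and uniformly on $\overline\Omega\times[t_*,T]$, for all $0<t_*<T$.
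\end{lm}

\begin{proof}
By \eqref{e1}, the quantities $\sup_n\nrm{\nabh\phi_i^n}_2$ and $\dt_i\sum_nD_i^n$ are bounded. Thus $\Phi_i$ is bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;H^{-1})$. By the Aubin-Lions-Simon lemma \cite{Si} and a diagonal argument, a subsequence converges in $C([0,T];L^2)$ for all $T$. By \eqref{e3} and \eqref{e4}, the sequence is eventually bounded in $L^\infty(t_*,T;H^2)$. The inequality $\nrm g_{L^\infty}\le C\nrm g_{L^2}^{1/4}\nrm g_{H^2}^{3/4}$ then gives uniform convergence on $\overline\Omega\times[t_*,T]$. In particular, $\Phi$ is continuous for $t>0$, and the piecewise constant extensions of $\phi_i^n$ and $\phi_i^{n-1}$ converge to it locally uniformly there.

Estimate \eqref{e4} bounds $\mu_i$ in $\ell^2(0,T;H_h^1)$ and $\Delta_h\phi_i$ in $\ell^2(0,T;\ell^2)$. By \eqref{scheme}, $\beta(\phi_i)$ is bounded in the latter space as well. Fatou's lemma shows that $|\Phi|<1$ a.e., so the piecewise constant extensions of $\beta(\phi_i)$ converge to $\beta(\Phi)$ a.e.\ and weakly in $L^2$. Along a further subsequence, those of $\mu_i$ converge weakly to some $\mu\in L^2(0,T;H^1)$. We test \eqref{scheme} with a smooth function, move all differences onto it by summation by parts, and pass to the limit. This gives \eqref{CH}, and the equation for $\mu$ shows that $\Phi\in L^2(0,T;H^2)$.
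\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PDE}]
Given a weak solution $\Phi$, let $\phi_i^0$ be the cell averages of $\Phi_0$, with any $h_i,\dt_i\to0$. These data satisfy \eqref{data} and $\nrm{\nabh\phi_i^0}_2\le\nrm{\nabla\Phi_0}_{L^2}$, and $\mathcal I\phi_i^0\to\Phi_0$ in $L^2$. By uniqueness, the limit in Lemma~\ref{lm:limit} is $\Phi$.

Fix $t_*$, $T$ and $\delta\le\delta_0$. For large $i$, every point of $\Sigma\cap\{2t_*\le t\le T\}$ lies within $h_i$ in space and $\dt_i$ in time of a point of the set $X_\delta$ of the $i$-th numerical solution. Take the coverings from Theorem~\ref{thm:3D}(ii) and (iii), triple the intervals, and double the radii. Thanks to the lower bounds on the lengths and radii, the enlarged cylinders cover this part of $\Sigma$, and the enlarged intervals cover its time projection. Letting $\delta\to0$, we find that the corresponding Hausdorff measures vanish, for the exponent $\frac14$ and for every $s\in(1,4]$. A countable union over $t_*$ and $T$ proves (i).

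The same approximation shows that (a) implies (b). Conversely, suppose that (a) fails for some $m_0$ and $t_*$. Then there are numerical solutions and indices $n_i$ with $n_i\dt_i\ge t_*$ and $\nrm{\phi_i^{n_i}}_\infty\to1$. By Theorem~\ref{thm:3D}(i), both $h_i$ and $\dt_i$ tend to zero. Restart the $i$-th solution at the index $n_i-\lfloor t_*/(2\dt_i)\rfloor$, which corresponds to a time of at least $t_*/2$. By \eqref{e3} and \eqref{e4}, the new initial data are bounded in $H_h^1$. Lemma~\ref{lm:limit} produces a weak solution with $\nrm{\Phi(t_*/2)}_{L^\infty}=1$, so (b) fails.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For the first order scheme with constant mobility, the positivity theorem of \cite{CWWW} has been strengthened to a separation estimate that is independent of the mesh and the time step. In 2-D the estimate holds at every grid point after any positive waiting time. In 3-D it holds off exceptional sets whose size is controlled uniformly in the discretization, and it yields partial regularity for the PDE. Non-constant mobility and the second order scheme of \cite{CWWW} are not treated here.

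The statement one would most like to have is that of Theorem~\ref{thm:PDE}(ii)(a), namely separation at every grid point in 3-D. We have neither proved nor disproved it, and by that theorem it is equivalent to the open problem for the equation itself. The limitation of our method is visible from scaling. An oscillation of $\mu$ of unit size on a cylinder of radius $r$ uses an amount of order $r^{d-2}$ of the total weight in \eqref{w}. For $d=3$ these amounts are summable over dyadic scales, so \eqref{w} limits the number of such oscillations but does not rule them out. This is the origin of the exponents $1$ and $\frac14$.

\end{document}
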